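\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Ass}[Th]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Phase Transitions of the Asymptotic Entropy]{Phase Transitions of the Asymptotic Entropy of Random Walks on Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60B15; Secondary: 60G50, 82B26, 94A17}
\keywords{random walks, entropy, analytic, phase transition, directed polymers}

\begin{abstract}
On virtually free groups, and more generally on hyperbolic groups, the asymptotic entropy is a real-analytic function of the step probabilities. We show that this breaks down in higher rank. Every direct product of at least three finitely generated non-amenable groups carries a segment of symmetric measures of constant finite support along which the entropy is not analytic. With four or more factors, the entropy is constant on an interval and then drops. On the product of three free groups of large rank it is not even of class $C^4$.
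\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a group $\Gamma$. The \textit{asymptotic entropy} $h(\mu)=\lim_{n}\frac1nH(\mu^{*n})$, due to Avez \cite{avez}, measures how much information about its steps the position of the random walk retains. Erschler and Kaimanovich \cite{erschler,EK} raised the question of how regularly it depends on $\mu$ when the support is kept fixed. We show that analytic dependence fails on products of three or more non-amenable groups, even within the symmetric measures.

Let us recall what is known. Ledrappier \cite{ledrappier} proved that $h$ is real-analytic on free groups. Gilch \cite{gilch} proved this for random walks on regular languages, which include walks on virtually free groups. He reduced the problem to a hidden Markov chain and applied a theorem of Han and Marcus \cite{han-marcus}. Gou\"ezel \cite{gouezel} extended analyticity to all non-elementary hyperbolic groups, and Mathieu and Sisto \cite{MS} proved differentiability on acylindrically hyperbolic groups. Beyond negative curvature, Silva \cite{silva} established continuity for many wreath products and linear groups. See \cite{GL} for a survey.

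In the opposite direction, Erschler \cite{erschler} found a discontinuity at a degenerate measure on an amenable group. On the lamplighter group over $\Z$ the entropy has a corner where the drift changes sign. We know of no earlier failure of analyticity among symmetric measures of constant finite support, nor in a group without amenable normal subgroups.

The mechanism found here is a loss of synchronization. The position of a walk on $G_1\times\dots\times G_m$ may remember which steps were made in each factor, but it forgets which of them were simultaneous. To detect a correlation between the coordinates one has to sum over all ways of aligning them. The alignments are directed paths with $m-1$ transversal dimensions, so the likelihood ratio is the partition function of a directed polymer. In three or more transversal dimensions weak disorder is invisible, while strong disorder is not. This produces a phase transition.

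Our upper bounds adapt the second moment method for polymers of Imbrie and Spencer \cite{IS} and Bolthausen \cite{bolthausen}. The orders $\beta^4$ and $e^{-c/\beta^2}$ below are familiar from that theory, see Lacoin \cite{lacoin}, and our lower bound is related to his coarse-graining and change of measure argument. Similar thresholds occur in the detection of a hidden path \cite{maze,BP}. Couplings of two random walks on a group have been studied in connection with noise sensitivity by Benjamini and Brieussel \cite{BB} and Tanaka \cite{tanaka}. The cut times we use play the role of the last entry times in \cite{gilch}.

The paper is organized as follows. Section \ref{sec:results} contains the definitions and the results. In Section \ref{sec:clocks} we bound the loss of entropy caused by a weak coupling, and in Section \ref{sec:transition} we deduce the phase transition. Section \ref{sec:cut} develops tools for free groups, which are used in Section \ref{sec:smooth} to disprove smoothness. The appendix comments on the assumptions and on what remains open.

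\section{Random Walks on Direct Products}\label{sec:results}

\subsection{Definitions and Main Results}

We write $H$ for Shannon entropy, $I(\cdot\,;\cdot)$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. A measure on a group is \textit{admissible} if its support generates the group as a semigroup, and \textit{symmetric} if it is invariant under inversion. Let $(X_n)$ be the random walk with a step distribution $\mu$ of finite entropy. We use the following standard facts \cite{derriennic,KV}:
\begin{enumerate}
\item[(i)] $h(\mu)\le H(\mu)$ and $h(\mu^{*N})=Nh(\mu)$.
\item[(ii)] Shannon's theorem: $-\frac1n\log\mu^{*n}(X_n)\to h(\mu)$ almost surely.
\item[(iii)] $h(\mu)>0$ if $\mu$ is admissible and the group is non-amenable.
\end{enumerate}

Throughout, $\Gamma=G_1\times\dots\times G_m$. Our first main result is proved in Section \ref{sec:transition}.

\begin{Th}\label{th:transition}
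Let $m\ge3$, and let each $G_i$ carry a finitely supported admissible measure $\eta_i$ with $h(\eta_i)>0$. Then there is a segment $\mu_t=(1-t)\mu_0+t\mu_1$, $-t_0<t<1$, with $t_0>0$, of admissible measures on $\Gamma$ with one and the same finite support, such that:
\begin{enumerate}
\item $h(\mu_t)<h(\mu_0)$ for all $t$ close to $1$.
\item If $m\ge4$, then $h(\mu_t)=h(\mu_0)$ for all $t$ close to $0$.
\item If $m=3$, then $0\le h(\mu_0)-h(\mu_t)\le Ce^{-c/t^2}$ for all $t\neq0$ close to $0$, with constants $c,C>0$.
\end{enumerate}
In particular, $t\mapsto h(\mu_t)$ is not real-analytic. If the $\eta_i$ are symmetric, the $\mu_t$ can be chosen symmetric.
\end{Th}

By (iii), this applies to all finitely generated non-amenable factors. The singularity in (3) is of infinite order, so one might still expect $h$ to be smooth. Our second main result, proved in Section \ref{sec:smooth}, shows that it is not.

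\begin{Th}\label{th:C4}
Let $F$ be a free group of sufficiently large even rank, and let $S$ consist of its free generators, their inverses and the identity. Then $h$ is not of class $C^4$ on the set of symmetric probability measures on $F\times F\times F$ with support $S\times S\times S$.
\end{Th}

Both theorems rest on an estimate which holds for arbitrary countable groups $G_i$. Let $\pi=\pi_1\otimes\dots\otimes\pi_m$ be a product of probability measures of finite entropy, so that $h(\pi)=\sum_ih(\pi_i)$.

\begin{Ass}[Laziness]\label{ass:lazy}
There is $\alpha\in(0,1]$ with $\pi_i(e)\ge\alpha$ for $i=2,\dots,m$.
\end{Ass}

We call a probability measure $\mu$ on $\Gamma$ a \textit{$\beta$-perturbation} of $\pi$ if $|\mu-\pi|\le\beta\pi$ pointwise, and if $\mu$ and $\pi$ have the same projection onto every product of $m-1$ factors. For $m=2$ the latter condition just says that $\mu$ is a coupling of $\pi_1$ and $\pi_2$.

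\begin{Th}\label{th:upper}
Under Assumption \ref{ass:lazy} there are $\beta_0,c,C>0$, depending only on $m$ and $\alpha$, such that every $\beta$-perturbation $\mu$ of $\pi$ with $0<\beta\le\beta_0$ satisfies
$$
0\le h(\pi)-h(\mu)\le\begin{cases}C\beta^4,&\text{if }m=2,\\ Ce^{-c/\beta^2},&\text{if }m=3,\\ 0,&\text{if }m\ge4.\end{cases}
$$
If $m\ge4$, the joint law of the Poisson boundary points of the $m$ coordinates of the $\mu$-walk is absolutely continuous with respect to the product of their laws.
\end{Th}

\subsection{Examples}

\subsubsection{Several Stacks}
A random walk on a regular language is a random stack, and its entropy is analytic under the assumptions of \cite{gilch}. The walks in Theorem \ref{th:C4} operate on three stacks, namely three reduced words. Each step changes at most the last letter of each word. So analyticity does not survive the passage from one stack to three.

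\subsubsection{Linear Groups}
The group $F\times F\times F$ is torsion-free and has no non-trivial amenable normal subgroup. It embeds into $SL_6(\Z)$ and is a lattice in $SL_2(\mathbb{R})^3$. In all families constructed below, the law of each single coordinate is independent of the parameters. Hence the drift for the sum of the word metrics stays constant while the entropy becomes singular.

\section{Hidden Clocks}\label{sec:clocks}

In this section $\mu$ is a $\beta$-perturbation of $\pi$ with $\beta\le2^{-m}$. Constants depend only on $m$ and $\alpha$.

\begin{Lemma}\label{lem:subadd}
For every $L\ge1$ we have $0\le h(\pi)-h(\mu)\le\frac1LD(\mu^{*L}\|\pi^{*L})$.
\end{Lemma}
\begin{proof}
The measure $\pi^{*n}$ is the product of the marginals of $\mu^{*n}$. Hence
$$H(\pi^{*n})-H(\mu^{*n})=D(\mu^{*n}\|\pi^{*n}).$$
Relative entropy is additive for product measures and does not increase under the multiplication map $\Gamma^k\to\Gamma$. Therefore $D(\mu^{*kL}\|\pi^{*kL})\le kD(\mu^{*L}\|\pi^{*L})$. Divide by $kL$ and let $k\to\infty$.
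\end{proof}

\subsection{The Polymer Representation}

Set $p=1-\alpha/2$ and $\pi_1'=\pi_1$. For $i\ge2$ let $\pi_i'=(\pi_i-(1-p)\delta_e)/p$, so that $p\pi_i'\ge\pi_i/2$. Put $\pi'=\pi'_1\otimes\dots\otimes\pi'_m$. On the support of $\pi'$, the function
$$
\varphi=\frac{\mu-\pi}{p^{m-1}\pi'}
$$
satisfies $\varphi^2\le s:=4^{m-1}\beta^2\le1$. By the condition on the projections, it has mean zero in each variable when the other variables are fixed.

We generate the $\mu$-walk as follows. At each time $t\ge1$ coordinate $1$ is \textit{active}, and each other coordinate is active with probability $p$, independently. If all coordinates are active, they jointly draw letters from $(1+\varphi)\pi'$. Otherwise the active coordinates draw letters independently from the laws $\pi_i'$, and the others stay put. The resulting step has law $\pi+p^{m-1}\varphi\pi'=\mu$.

Let $N_i(t)$ be the number of active times of coordinate $i$ up to time $t$. We call $\NN(t)=(N_1(t),\dots,N_m(t))$ the \textit{clock}; note that $N_1(t)=t$. If $u^i_1,u^i_2,\dots$ are the letters drawn by coordinate $i$, then its position at time $t$ is $u^i_1\cdots u^i_{N_i(t)}$. The point is that this position depends on the clock only through its current value.

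Let $\Q$ be the law under which the $u^i_j$ are independent with laws $\pi'_i$, and independent of the clock. It yields the $\pi$-walk. Given the clock, the letters drawn up to time $L$ in the $\mu$-walk have $\Q$-density
$$
\Phi_\NN=\prod_t\Bigl(1+\varphi\bigl(u^1_{N_1(t)},\dots,u^m_{N_m(t)}\bigr)\Bigr),
$$
where $t$ runs over the times $t\le L$ at which all coordinates are active. For two clocks define the number of collisions
$$\calC_L=\#\{1\le t\le L:\NN(t)=\NN'(t)\}.$$

\begin{Lemma}\label{lem:second}
For any two fixed clocks, $\E_\Q[\Phi_\NN\Phi_{\NN'}]\le(1+s)^{\calC_L}$.
\end{Lemma}
\begin{proof}
Expand both products. The terms are indexed by a set $\calT$ of times for $\NN$ and a set $\calT'$ of times for $\NN'$. A term has mean zero if some letter occurs in it exactly once.

Consider a term with non-zero mean. Looking at coordinate $1$ gives $\calT=\calT'$. Looking at coordinate $i$ gives $N_i(\calT)=N'_i(\calT)$. Both $N_i$ and $N_i'$ are strictly increasing on $\calT$, so they agree on $\calT$. Thus $\calT$ consists of collision times, and the term is at most $s^{|\calT|}$. Summing over $\calT$ proves the claim.
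\end{proof}

The last $m-1$ components of the clock are independent binomial variables. Consequently
\begin{equation}\label{equ:binomial}
\max_{\mathbf x}\Prob[\NN(t)=\mathbf x]\le Ct^{-(m-1)/2},\qquad H(\NN(t))\le\tfrac{m-1}2\log(Ct).
\end{equation}
For two independent clocks set
$$\Lambda(L)=\sum_{t=1}^L\Prob[\NN(t)=\NN'(t)]\le C\sum_{t=1}^Lt^{-(m-1)/2}.$$
Expanding over sets of collision times and using the Markov property, we get
\begin{equation}\label{equ:khas}
\E\bigl[(1+x)^{\calC_L}\bigr]\le\sum_{k\ge0}\bigl(x\Lambda(L)\bigr)^k\le2,\qquad\text{if }0\le x\Lambda(L)\le\tfrac12.
\end{equation}

\begin{Lemma}\label{lem:bridge}
If $L$ is even and $6s\Lambda(L)\le1$, then $D(\mu^{*L}\|\pi^{*L})\le C$.
\end{Lemma}
\begin{proof}
The position at time $L$ is a function of $\NN(L)$ and of the letters drawn until then. The law of $\NN(L)$ is the same for both walks. Given $\NN(L)=\mathbf n$, the letters have $\Q$-density $\Psi_{\mathbf n}=\E[\Phi_\NN\mid\NN(L)=\mathbf n]$. By data processing and Jensen's inequality,
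$$
D(\mu^{*L}\|\pi^{*L})\le\sum_{\mathbf n}\Prob[\NN(L)=\mathbf n]\,\log\E_\Q[\Psi_{\mathbf n}^2].
$$
Let $\E_{\mathbf n}$ refer to two independent clocks, both conditioned to equal $\mathbf n$ at time $L$. By Lemma \ref{lem:second}, $\E_\Q[\Psi_{\mathbf n}^2]\le\E_{\mathbf n}[(1+s)^{\calC_L}]$.

Reversing the order of the increments preserves the conditioned law. It turns the collisions in $(L/2,L)$ into collisions in $(0,L/2)$. Since $(1+s)^2\le1+3s$, the Cauchy--Schwarz inequality gives
$$
\E_{\mathbf n}\bigl[(1+s)^{\calC_L}\bigr]\le(1+s)\,\E_{\mathbf n}\bigl[(1+3s)^{\calC_{L/2}}\bigr].
$$
Up to time $L/2$, a conditioned clock has density at most
$$\rho(\mathbf n)=\frac{\max_{\mathbf x}\Prob[\NN(L/2)=\mathbf x]}{\Prob[\NN(L)=\mathbf n]}$$
with respect to an unconditioned one. With (\ref{equ:khas}) we obtain $\E_\Q[\Psi_{\mathbf n}^2]\le4\rho(\mathbf n)^2$. Finally, by (\ref{equ:binomial}),
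$$
\E\log\rho(\NN(L))=\log\max_{\mathbf x}\Prob[\NN(L/2)=\mathbf x]+H(\NN(L))\le C.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

We have $\Lambda(L)\le C\sqrt L$ for $m=2$, $\Lambda(L)\le C\log L$ for $m=3$, and $\Lambda(L)\le C$ for $m\ge4$. For small $\beta$, Lemma \ref{lem:bridge} therefore applies with some $L\ge c\beta^{-4}$, with some $L\ge e^{c/\beta^2}$, and with every even $L$, respectively. The bounds now follow from Lemma \ref{lem:subadd}.

Let $m\ge4$. The letters $u^i_j$ with $j\le L$ have $\Q$-density $\E[\Phi_\NN]$, where the average is taken over the clock. Indeed, a factor belonging to a time $t>L$ integrates to $1$ in the variable $u^1_t$. By Lemma \ref{lem:second} and (\ref{equ:khas}), these densities form a martingale which is bounded in $L^2(\Q)$. Hence the joint law of the $m$ infinite sequences of letters is absolutely continuous with respect to $\Q$. The measures $\pi_i$ and $\pi_i'$ have the same harmonic functions, so the $i$-th boundary point is a function of the $i$-th sequence. This gives the last assertion. \qed

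\section{Existence of a Phase Transition}\label{sec:transition}

To complete the picture we need a strong coupling which does lower the entropy, although any $m-1$ coordinates remain independent.

\begin{Prop}\label{prop:strong}
Let $m\ge2$, and let $\eta_1,\dots,\eta_m$ be finitely supported with $h(\eta_i)>0$. Put $\pi_i=\eta_i^{*N}$. If $N$ is large, there is a probability measure $\tilde\mu$ on $\Gamma$ which has the same projections as $\pi$ onto all products of $m-1$ factors and satisfies $H(\tilde\mu)<h(\pi)$. If the $\eta_i$ are symmetric, $\tilde\mu$ can be chosen symmetric.
\end{Prop}
\begin{proof}
Fix $0<b<\min_ih(\eta_i)$ and let $\kappa=\lceil e^{bN}\rceil$. Divide $[0,1)$ into intervals of lengths $\pi_i(g)$, $g\in G_i$, and also into $\kappa$ intervals of equal length. A uniform point of $[0,1)$ then determines an element $g_i$ with law $\pi_i$ and a uniform label $c_i\in\Z/\kappa\Z$. An interval of length at most $1/\kappa$ meets at most two of the equal intervals. So, by Shannon's theorem,
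$$
H(c_i\mid g_i)\le\log2+\log\kappa\cdot\Prob[\pi_i(g_i)>1/\kappa]=o(N).
$$

Now draw $(c_1,\dots,c_m)$ uniformly among the solutions of $c_1+\dots+c_m=0$. Then draw the $g_i$ independently from their conditional laws given $c_i$. Let $\tilde\mu$ be the law of $(g_1,\dots,g_m)$. Any $m-1$ labels are independent and uniform, so $\tilde\mu$ has the required projections. Moreover,
\begin{align*}
H(\tilde\mu)&\le(m-1)\log\kappa+\sum_iH(g_i\mid c_i)\\
&=\sum_iH(\pi_i)-\log\kappa+\sum_iH(c_i\mid g_i)=h(\pi)-bN+o(N),
\end{align*}
because $H(\pi_i)=Nh(\eta_i)+o(N)$. In the symmetric case we average $\tilde\mu$ with its image under inversion. This preserves the projections and adds at most $\log2$ to the entropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transition}]
Replacing $\eta_i$ by $(\delta_e+\eta_i)/2$ halves the asymptotic entropy, so we may assume $\eta_i(e)>0$. Take $\pi$ and $\tilde\mu$ from Proposition \ref{prop:strong}, and set $\mu_0=\pi$ and $\mu_1=\tilde\mu$. The measure $\pi$ is admissible and satisfies Assumption \ref{ass:lazy}. Its support is finite and contains that of $\tilde\mu$. Hence there is $t_0>0$ such that, for $-t_0<t<1$, the measure $\mu_t$ is a probability measure with the same support as $\pi$. It is a $C|t|$-perturbation of $\pi$.

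Assertions (2) and (3) now follow from Theorem \ref{th:upper}. Assertion (1) holds because $h(\mu_t)\le H(\mu_t)$ and $H(\mu_t)\to H(\tilde\mu)<h(\pi)$ as $t\to1$. By (2) or (3), the function $h(\mu_t)-h(\mu_0)$ vanishes to infinite order at $0$. If it were analytic on $(-t_0,1)$ it would vanish identically, contradicting (1).
\end{proof}

\section{Cut Times in Products of Free Groups}\label{sec:cut}

\subsection{A Family of Measures}

Let $F$ be free on $x_1,\dots,x_r,y_1,\dots,y_r$, and let $q=4r$ be the number of letters. We call the letters $y_k^{\pm1}$ \textit{markers}. Define a homomorphism $f:F\to\Z$ and an automorphism $\theta$ of $F$ by
$$
f(x_k)=1,\quad f(y_k)=0,\qquad\theta(x_k)=x_k^{-1},\quad\theta(y_k)=y_k.
$$
Let $\pi_i$ give mass $\alpha_i$ to the identity and be uniform on the $q$ letters otherwise, where
$$\alpha_1=\alpha_3=1/q,\qquad\alpha_2=1/2.$$
For $|\beta|,|\gamma|\le1/4$ set
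\begin{equation}\label{equ:family}
\mu_{\beta,\gamma}(g^1,g^2,g^3)=\pi(g^1,g^2,g^3)\bigl(1+\beta f(g^1)f(g^2)+\gamma f(g^2)f(g^3)\bigr).
\end{equation}
These measures are symmetric, have support $S\times S\times S$, and have marginals $\pi_1,\pi_2,\pi_3$. They are invariant under applying $\theta$ to all three coordinates at once.

The idea is the following. Coordinates $1$ and $3$ keep accurate time, while coordinate $2$ does not. Any coupling $\beta\ne0$, however weak, allows one to synchronize the second word with the first. This makes the coupling $\gamma$ much easier to detect.

Denote the steps by $(g^1_t,g^2_t,g^3_t)$ and the positions by $X^i_t$. Let $\ell_i(t)$ be the length of $X^i_t$, and let $u^i=u^i_1u^i_2\dots$ be the infinite reduced word to which $X^i_t$ converges. Given the past of all three coordinates, and if $X^i_t\ne e$, the length $\ell_i$ increases with probability $(1-\alpha_i)(1-1/q)$ and decreases with probability $(1-\alpha_i)/q$. Its increment has mean
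$$v_i=(1-\alpha_i)(1-2/q),$$
and for $i=1,3$ it has variance at most $C/q$. Note that $v_1=v_3$, and put $v=v_2/v_1$. Thus $\ell_i(t)-v_it$ is a martingale with bounded increments, up to a correction at the visits to $e$. The number of these visits has a geometric tail, so we may apply the inequalities of Doob and Azuma.

From now on $c,C,C_1,\dots$ are positive \textit{absolute} constants, and $q$ is large and fixed. We introduce a scale $\Delta$, which is a large multiple of $q$, and set
$$
R=\lceil\log^2\Delta\rceil,\qquad M=\Delta^2/q,\qquad L=q\Delta^2.
$$
The symbol $o(1)$ refers to $\Delta\to\infty$ with $q$ and $\beta$ fixed. It is uniform in $\gamma$ and in the location of the time interval considered. \textit{With high probability} means with probability $1-o(1)$.

\subsection{Pieces and Flips}

We call $t$ a \textit{cut time} if, in each of the three coordinates, the step at time $t$ appends a marker which is never cancelled. If $t<t'$ are consecutive cut times, the interval $P=(t,t']$ is a \textit{piece}; the interval up to the first cut time is a piece as well. The steps of $P$ reduce to the subword of $u^i$ with indices in $(\ell_i(t),\ell_i(t')]$. We say that these letters \textit{belong to} $P$. Their $f$-values add up to
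$$f^i_P:=\sum_{t\in P}f(g^i_t).$$

\begin{Lemma}\label{lem:pieces}
Let $T$ be a stopping time. With high probability, any $\lfloor R/2\rfloor$ consecutive times in $(T,T+\Delta^3]$ include a cut time.
\end{Lemma}
\begin{proof}
Consider $n$ consecutive times after $T$. At each of them, all three steps are markers with probability $(1-1/q)^2/16$. Outside an event of probability $Ce^{-cn}$ this happens at least $n/20$ times.

Let $B_i$ be the number of cancelling steps of coordinate $i$ in the interval. Let $D_i$ be the largest amount by which $\ell_i$ later falls below its value at the end of the interval. At most $B_i+D_i$ of the letters appended during the interval are ever cancelled. So at most $\sum_i(2B_i+D_i)$ of the times found above fail to be cut times. The variable $B_i$ is dominated by a binomial variable with parameters $n$ and $1/q$, and $\Prob[D_i\ge d]\le(q-1)^{-d}$. For large $q$ the sum is therefore smaller than $n/20$ outside an event of probability $Ce^{-cn}$. Take $n=\lfloor R/2\rfloor$ and use a union bound.
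\end{proof}

To \textit{flip} a piece means to apply $\theta$ to all its steps in all three coordinates.

\begin{Lemma}\label{lem:flip}
Flipping the $k$-th piece preserves the lengths $\ell_i(t)$, the cut times and the law of the walk. In the limit words, it changes the sign of $f$ on the letters belonging to that piece and changes nothing else.
\end{Lemma}
\begin{proof}
The automorphism $\theta$ preserves lengths, fixes the markers and permutes the other letters. So it affects neither the cancellations inside the piece nor the absence of cancellation with the two adjacent markers. This proves the deterministic statements. In particular, the flip is an involution. On the event that the $k$-th piece is a given interval, it applies $\theta$ to a fixed set of steps, and this preserves the law.
\end{proof}

We may therefore assume that our walk is obtained from another copy of it by flipping each piece independently with probability $1/2$. Let $\calE$ be the $\sigma$-algebra generated by that copy. The lengths, the pieces and the products $f^i_Pf^2_P$ are $\calE$-measurable. Given $\calE$, the $f$-values belonging to $P$ are known up to a common sign, and these signs are independent and uniform. Hence
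\begin{equation}\label{equ:same-piece}
\E\bigl[f(u^i_j)f(u^2_{j'})\mid\calE\bigr]=\begin{cases}f(u^i_j)f(u^2_{j'}),&\text{if both letters belong to one piece},\\0,&\text{otherwise.}\end{cases}
\end{equation}
The same holds for steps in place of letters.

Put $b_1=\beta$, $b_3=\gamma$ and $\sigma=\E[f(g^1_1)^2]\,\E[f(g^2_1)^2]=(1-1/q)/8$.

\begin{Lemma}\label{lem:correlation}
Let $i\in\{1,3\}$. Let $\calT$ consist of the $n\le\Delta^3$ times following a stopping time which is determined by the lengths. With high probability,
$$
\Bigl|\sum_{P\subset\calT}f^i_Pf^2_P-\sigma b_in\Bigr|\le R\sqrt n+CR^2.
$$
\end{Lemma}
\begin{proof}
Let $Y=\sum f(g^i_t)f(g^2_{t'})$, summed over all $t,t'\in\calT$ with $|t-t'|\le R$. By (\ref{equ:family}), $\E Y=\sigma b_in$. Two terms are uncorrelated unless they involve the same set $\{t,t'\}$, so $\operatorname{Var}Y\le CnR$. The variable $\E[Y\mid\calE]$ has the same mean and no larger variance. On the event of Lemma \ref{lem:pieces} it differs from $\sum_{P\subset\calT}f^i_Pf^2_P$ by at most $CR^2$. Chebyshev's inequality finishes the proof.
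\end{proof}

\subsection{Synchronization}

Let $T_l$ be the first time at which $\ell_1$ equals $lM$. Let $\vartheta$ be uniform on $\{0,\dots,\Delta-1\}$ and independent of everything else, and include it in $\calE$. Define
$$
Z^2_l=\bigl\lfloor(\ell_2(T_l)+\vartheta)/\Delta\bigr\rfloor.
$$
These variables align the second word with the first, at resolution $\Delta$. The next proposition shows that for $\beta\neq0$ they can be read off from the two words.

\begin{Prop}\label{prop:sync}
Let $\beta\ne0$ and $l\ge2$. There is a function of $\vartheta$, $Z^2_{l-1}$, $u^1$ and $u^2$ which equals $Z^2_l$ with high probability. It uses only letters of $u^1$ within $M$ of the index $lM$, and letters of $u^2$ within $2M$ of the index $\Delta Z^2_{l-1}$. The conditional entropy of $Z^2_l$ given these data is $o(1)$.
\end{Prop}
\begin{proof}
Write $\lambda=\ell_2(T_l)$, $N=\lfloor\Delta^{1.8}\rfloor$ and $W=\Delta^{0.95}$. Optional stopping for $\ell_2-v\ell_1$ shows that $\ell_2(T_l)-\ell_2(T_{l-1})-vM$ has second moment at most $CM\le C\Delta^2$. So with high probability $\lambda$ lies within $\frac12\Delta^{1.05}$ of $y_0=\Delta Z^2_{l-1}+vM$.

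We call $y\in W\Z$ a \textit{candidate} if $|y-y_0|\le\Delta^{1.05}$. There are at most $C\Delta^{0.1}$ candidates, and the set of candidates is $\calE$-measurable. Define
$$
S(y)=\sum_{j=1}^Nf(u^1_{lM+j})\sum_{j':\,|j'-y-vj|\le W}f(u^2_{j'}).
$$

The following $\calE$-measurable events hold with high probability. First, all letters occurring in these sums belong to pieces of length at most $R$; this is Lemma \ref{lem:pieces} applied at $T_{l-1}$. Second, since $\sqrt N=o(W)$,
$$|\ell_i(T_l+t)-\ell_i(T_l)-v_it|\le W/100\qquad\text{for }0\le t\le2N,\ i=1,2.$$
On these events, if $u^1_{lM+j}$ and $u^2_{j'}$ belong to one piece, where $1\le j\le N$, then $|j'-\lambda-vj|\le W/10$.

By (\ref{equ:same-piece}) it follows that $\E[S(y)\mid\calE]=0$ if $|y-\lambda|>2W$. If instead $|y-\lambda|\le W/2$, then all pairs within one piece are counted. Apply Lemma \ref{lem:correlation} to the $\lfloor N/v_1\rfloor$ times after $T_l$. With high probability it gives
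$$\E[S(y)\mid\calE]=\sigma\beta N/v_1+O(WR).$$

Given $\calE$, the sum $S(y)$ is a quadratic form in independent signs. Its coefficients are at most $R^2$ in absolute value, and their absolute values add up to at most $CNW$. Its conditional variance is thus at most $CR^2\Delta^{2.75}$. By Chebyshev's inequality and a union bound, with high probability every $S(y)$ is within $\Delta^{1.5}$ of its conditional mean. Since $\beta\neq0$, a candidate $\hat y$ maximizing $|S(y)|$ then satisfies $|\hat y-\lambda|\le2W$.

The probability that $\lambda+\vartheta$ lies within $2W$ of a multiple of $\Delta$ is $O(W/\Delta)$. Hence $\lfloor(\hat y+\vartheta)/\Delta\rfloor=Z^2_l$ outside an event of probability $\varepsilon=o(1)$.

Finally, $Z^2_l-Z^2_{l-1}-vM/\Delta$ has second moment at most $C$. Conditionally on the exceptional event its second moment is at most $C/\varepsilon$, so its entropy is at most $C\log(2/\varepsilon)$. The conditional entropy in question is therefore at most $H(\varepsilon,1-\varepsilon)+C\varepsilon\log(2/\varepsilon)=o(1)$.
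\end{proof}

\section{Failure of Smoothness of the Entropy}\label{sec:smooth}

The measure $\mu_{\beta,0}$ is the product of the projections of $\mu_{\beta,\gamma}$ onto the first two coordinates and onto the third. Therefore
\begin{equation}\label{equ:J}
J(\beta,\gamma):=h(\mu_{\beta,0})-h(\mu_{\beta,\gamma})=\lim_{n\to\infty}\frac1n\,I\bigl(X^3_n\,;X^1_n,X^2_n\bigr).
\end{equation}

\subsection{A Lower Bound}

The essential feature of the next estimate is that its constant does not deteriorate as $\beta\to0$.

\begin{Prop}\label{prop:lower}
There is an absolute constant $c>0$ such that, for all large $q$ and all $0<|\beta|\le1/4$,
$$\liminf_{\gamma\to0}\frac{J(\beta,\gamma)}{\gamma^4}\ge cq.$$
\end{Prop}
\begin{proof}
Let $A$ be a large absolute constant, to be fixed at the end. For small $\gamma\ne0$ choose the multiple $\Delta$ of $q$ such that
\begin{equation}\label{equ:scale}
A\le q\gamma^2\Delta\le2A.
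\end{equation}
Then $\Delta\to\infty$ as $\gamma\to0$, and $|\gamma|L\ge\Delta^{3/2}$. We will show that $J(\beta,\gamma)\ge1/L$. This suffices, since $1/L\ge q\gamma^4/(4A^2)$.

\smallskip
\textit{Step 1: side information.} Let $n=KL$, where $K\to\infty$ with $\Delta$ fixed. Let $U$ be the pair of prefixes of $u^1$ and $u^2$ of lengths $\lfloor v_1n\rfloor$ and $\lfloor v_2n\rfloor$. Let $w$ be the prefix of $u^3$ of length $\lfloor v_3n\rfloor$. Each prefix agrees with the corresponding $X^i_n$ apart from suffixes of expected length $O(\sqrt n)$. So (\ref{equ:J}) gives $J(\beta,\gamma)=\lim_n\frac1nI(w;U)$.

For $i=1,3$ put $Z^i_k=\lfloor\ell_i(kL)/\Delta\rfloor$. Let $Z$ consist of $\vartheta$, the variables $Z^1_k,Z^3_k$ with $k\le K$, and the variables $Z^2_l$ with $lM\le v_1n$. Then $Z$ is $\calE$-measurable.

For $i=1,3$ the variable $\ell_i((k+1)L)-\ell_i(kL)-v_1L$ has second moment at most $CL/q=C\Delta^2$. Thus $H(Z^i_{k+1}\mid Z^i_k)\le C$. There are at most $L/M=q^2$ variables $Z^2_l$ for each $k$. Proposition \ref{prop:sync} applies to all but $o(K)$ of them, since by the law of large numbers the letters it uses lie in $U$ with probability tending to one. Each remaining variable has bounded conditional entropy. For small $\gamma$ we conclude that $H(Z\mid U)\le CK+o(K)$, and hence
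\begin{equation}\label{equ:side}
I(w;U)\ge I(w;U,Z)-CK-o(K).
\end{equation}

\smallskip
\textit{Step 2: a statistic for each block.} Consider the block of times $(kL,(k+1)L]$ with $k\ge1$. For real $t$ in this block, we predict the lengths from $Z$ by
\begin{align*}
\hat\ell_i(t)&=\Delta Z^i_k+v_1(t-kL)\qquad(i=1,3),\\
\hat\ell_2(t)&=\Delta Z^2_l+v\bigl(\hat\ell_1(t)-lM\bigr),\qquad\text{where }l=\lfloor\hat\ell_1(t)/M\rfloor.
\end{align*}
The \textit{window} $\calW_k$ is the set of integers $j$ of the form $j=\hat\ell_3(t_j)$ with $t_j$ in the middle half of the block. The set of these times $t_j$ is deterministic. With a constant $C_2$ chosen below, define
$$
Y_j=\sum_{j':\,|j'-\hat\ell_2(t_j)|\le C_2\Delta}f(u^2_{j'}),\qquad S_k=\sum_{j\in\calW_k}f(u^3_j)\,Y_j.
$$

Let $\mathcal G_k\in\calE$ be the event that the following conditions hold:
\begin{enumerate}
\item[(a)] $|\ell_i(t)-\ell_i(kL)-v_1(t-kL)|\le C_1\Delta$ for $i=1,3$ and all $t$ in the block.
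\item[(b)] $|\ell_2(t')-\ell_2(t)-v_2(t'-t)|\le\Delta$ for all $t,t'$ in the block with $|t-t'|\le4M$.
\item[(c)] All pieces meeting the block have length at most $R$.
\item[(d)] $\calW_k$ lies to the right of all earlier windows.
\item[(e)] The estimate of Lemma \ref{lem:correlation} holds for $i=3$ and the middle half of the block.
\end{enumerate}
By Doob's inequality, (a) has probability at least $0.9$ for a suitable absolute $C_1$. By Azuma's inequality, (b) fails with probability at most $Cq^2e^{-cq}+o(1)$. Conditions (c), (d) and (e) hold with high probability, by Lemma \ref{lem:pieces}, Azuma's inequality and Lemma \ref{lem:correlation}. Thus $\Prob[\mathcal G_k]\ge1/2$ for large $q$ and small $\gamma$.

On $\mathcal G_k$ we have $|\hat\ell_i(t)-\ell_i(t)|\le C\Delta$ for all $i$ and all $t$ in the middle half. For $i=1,3$ this is (a). For $i=2$, conditions (a) and (c) show that $T_l$ lies within $4M$ of $t$ and that
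$$|v_1(t-T_l)-(\hat\ell_1(t)-lM)|\le C\Delta.$$
Now (b) gives the claim.

Consequently we can choose an absolute $C_2$ with the following property on $\mathcal G_k$: whenever $j\in\calW_k$ and the letters $u^3_j$, $u^2_{j'}$ belong to one piece, the index $j'$ occurs in $Y_j$. The pieces containing the letters of $\calW_k$ fill the middle half of the block, up to $C\Delta$ times at its ends. So (\ref{equ:same-piece}) and (e) yield
\begin{equation}\label{equ:mean}
\bigl|\E[S_k\mid\calE]\bigr|\ge\tfrac12\sigma|\gamma|L-C\Delta R-R\sqrt L\ge\frac{|\gamma|L}{20}\qquad\text{on }\mathcal G_k.
\end{equation}

\smallskip
\textit{Step 3: the test succeeds with positive probability.} Given $\calE$, the statistic $S_k$ is a polynomial of degree two in independent uniform signs. For such a polynomial, Bonami's lemma \cite[Section 9.1]{odonnell} states that $\E[S^4]\le81\,\E[S^2]^2$. The Paley--Zygmund inequality for $S_k^2$, together with (\ref{equ:mean}), gives
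$$
\Prob\bigl[|S_k|\ge|\gamma|L/40\bigm|\calE\bigr]\ge\frac1{144}\qquad\text{on }\mathcal G_k.
$$

On $\mathcal G_k$ the letters in $Y_j$ belong to pieces within distance $C\Delta$ of the time $t_j$. Hence
$$|Y_j|\le2R+2\max_{|t-t_j|\le C\Delta}\bigl|f(X^2_t)-f(X^2_{\lfloor t_j\rfloor})\bigr|.$$
The process $f(X^2_t)$ is a centred random walk on $\Z$. So Doob's inequality gives $\E[\mathbf 1_{\mathcal G_k}\sum_jY_j^2]\le CL\Delta$.

Let $E_k$ be the event that (d) holds and that
$$
|S_k|\ge|\gamma|L/40,\qquad\sum_{j\in\calW_k}Y_j^2\le C_3L\Delta.
$$
We also require for $E_k$ that all variables used lie in $w$, $U$ and $Z$. For all but $o(K)$ blocks, this last requirement has probability tending to one as $K\to\infty$. By Markov's inequality we can fix an absolute $C_3$ such that $\Prob[E_k]\ge1/400$ for all but $o(K)$ blocks.

\smallskip
\textit{Step 4: the test rarely succeeds for independent words.} Let $\Q$ be the law under which $w$ and $(U,Z)$ keep their distributions but are independent. Then $w$ is a uniform reduced word. The variables $f(w_j)$ are centred, with covariances $\frac12(q-1)^{-|j-j'|}$. Therefore
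$$\E_\Q[S_k^2\mid U,Z]\le\sum_jY_j^2.$$
By Chebyshev's inequality and (\ref{equ:scale}),
$$
\Q[E_k\mid U,Z]\le\frac{1600\,C_3L\Delta}{\gamma^2L^2}\le\frac{1600\,C_3}{A}=:\varepsilon.
$$
Given $(U,Z)$, the events $E_k$ which can occur depend on disjoint intervals of $w$, ordered from left to right. The law of such an interval, given all earlier letters, is at most twice its unconditional law. With $a=\log(1/\varepsilon)>0$ we obtain
$$
\E_\Q\exp\Bigl(a\sum_k\mathbf 1_{E_k}\Bigr)\le(1+2\varepsilon e^a)^K=3^K.
$$
The variational formula for relative entropy now gives
$$
I(w;U,Z)=D(\Prob\|\Q)\ge a\sum_k\Prob[E_k]-K\log3\ge K\Bigl(\frac a{400}-\log3\Bigr)-o(K).
$$
We fix the absolute constant $A$ so large that, in view of (\ref{equ:side}), $I(w;U)\ge K-o(K)$. Dividing by $n=KL$ proves $J(\beta,\gamma)\ge1/L$.
\end{proof}

\subsection{Proof of Theorem \ref{th:C4}}

We apply Theorem \ref{th:upper} with $m=2$ in two different ways.

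First, regard coordinates $1$ and $2$ together as the first factor, and coordinate $3$ as the second. Then $\mu_{\beta,\gamma}$ is a $2|\gamma|$-perturbation of $\mu_{\beta,0}$, and Assumption \ref{ass:lazy} holds with $\alpha=1/q$. Hence, for small $\gamma$,
\begin{equation}\label{equ:up1}
0\le J(\beta,\gamma)\le C(q)\,\gamma^4,
\end{equation}
where $C(q)$ depends only on $q$.

Second, let $\beta=0$. Regard coordinates $1$ and $3$ together as the first factor, and coordinate $2$ as the second. Then $\mu_{0,\gamma}$ is a $|\gamma|$-perturbation of $\mu_{0,0}$, and Assumption \ref{ass:lazy} holds with $\alpha=1/2$. Hence, for small $\gamma$,
\begin{equation}\label{equ:up2}
J(0,\gamma)\le C\gamma^4
\end{equation}
with an absolute constant $C$.

Suppose that $(\beta,\gamma)\mapsto h(\mu_{\beta,\gamma})$ is of class $C^4$ near the origin. Then so is $J$. By (\ref{equ:up1}), the derivatives of $J$ in $\gamma$ of order at most three vanish at $\gamma=0$. Therefore
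$$
\lim_{\gamma\to0}\frac{J(\beta,\gamma)}{\gamma^4}=\frac1{24}\,\frac{\partial^4J}{\partial\gamma^4}(\beta,0),
$$
and the right hand side is continuous in $\beta$. It is at most $C$ for $\beta=0$, by (\ref{equ:up2}). It is at least $cq$ for every small $\beta\ne0$, by Proposition \ref{prop:lower}. This is impossible once $q>C/c$. Since $\mu_{\beta,\gamma}$ depends affinely on $(\beta,\gamma)$, the theorem follows. \qed

\appendix
\section{Remarks on the Assumptions}

\subsection{Laziness}
Assumption \ref{ass:lazy} cannot simply be dropped from Theorem \ref{th:upper}. Let each $\pi_i$ be uniform on the free generators of a free group, without their inverses. Then the position determines all steps, and
$$h(\pi)-h(\mu)=D(\mu\|\pi)>0$$
for every perturbation $\mu\ne\pi$ and every $m$. Laziness is no restriction in Theorem \ref{th:transition}, where we choose the measures.

\subsection{The Number of Factors}
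The exponent $4$ in the case $m=2$ of Theorem \ref{th:upper} is optimal, by Proposition \ref{prop:lower} applied to the factors $F\times F$ and $F$. Theorem \ref{th:C4} extends to more than three free factors by adding independent coordinates.

Some questions are not settled here. We do not decide whether the entropy is analytic on a product of two free groups. For $m=3$ the analogy with polymers suggests that there is in general no interval of constancy, but we have not proved this. Finally, our method uses the product structure, and it does not apply to irreducible lattices of higher rank.

\end{document}
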